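\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The discrepancy of Kronecker sequences on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1994, Beck proved that for almost every $\vv x\in\R^n$ the discrepancy of the sequence $\vv x,2\vv x,\dots,N\vv x$ modulo one has maximal order $(\log N)^{n+o(1)}$. We show that the same is true for almost every point of any non-degenerate submanifold of $\R^n$, whatever its dimension. More precisely, at almost every such point the discrepancy is $O((\log N)^n(\log\log N)^{2+\ve})$, and it exceeds $(\log N)^n\log\log N$ infinitely often. The divergence half of Beck's zero--one law is obtained in full, for all extremal manifolds. The convergence half is obtained with the loss of one factor $\log\log N$. The proof rests on a transference inequality, which bounds the discrepancy by the best homogeneous multiplicative approximations, and on a renormalisation, which turns a short arc of a curve into a well distributed family of lines.
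\end{abstract}

\section{Introduction}

The metrical study of the sequence $\vv x,2\vv x,3\vv x,\dots$ modulo one began in the 1920s. For $\vv x\in\R^n$ and $N\in\N$ its \emph{discrepancy} is
$$
\Delta_N(\vv x):=\sup_B\big|\#\{1\le q\le N: q\vv x\in B+\Z^n\}-N\operatorname{vol}(B)\big|\,,
$$
where $B$ runs over the boxes $\prod_i[a_i,b_i)\subset[0,1)^n$. As the position of $B$ is unrestricted, $\Delta_N(\vv x)$ measures inhomogeneous simultaneous approximation to all targets at once. For $n=1$, Khintchine \cite{Kh} used continued fractions to find its almost sure maximal order. In higher dimensions Schmidt \cite{Sch} obtained the almost sure bound $(\log N)^{n+1+\ve}$ from the Erd\H os--Tur\'an--Koksma inequality. Thirty years later Beck \cite{Beck} removed the extra logarithm. Throughout, $\varphi:[1,\infty)\to[1,\infty)$ is a non-decreasing function and
$$
\Delta^\varphi(\vv x):=\limsup_{N\to\infty}\frac{\Delta_N(\vv x)}{(\log N)^n\,\varphi(\log\log N)}\,.
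$$

\noindent\textbf{Theorem A (Beck)} {\it For almost every $\vv x\in\R^n$, the quantity $\Delta^\varphi(\vv x)$ is finite if $\sum_k1/\varphi(k)$ converges and infinite if it diverges.}

\bigskip

Theorem A gives no information when the coordinates of $\vv x$ are functionally related, as they are for $(x,x^2,\dots,x^n)$. The natural setting for such points is that of non-degenerate manifolds. A map $\vv f$ from an open subset of $\R^d$ to $\R^n$ is \emph{non-degenerate at} $\vv u$ if, for some $l$, it is $C^l$ near $\vv u$ and its partial derivatives at $\vv u$ of orders $1,\dots,l$ span $\R^n$. A manifold is \emph{non-degenerate} if almost every point has a parameterisation with this property. Connected analytic manifolds lying in no affine hyperplane are the basic examples. All our manifolds are $C^2$, have positive dimension and carry the induced Lebesgue measure.

Write $\|\cdot\|$ for the distance to $\Z$ and $|\cdot|$ for the supremum norm. A manifold is \emph{extremal} if, for each $\ve>0$ and almost each of its points $\vv x$, only finitely many $\vv h\in\Z^n$ satisfy $\|\vv h\cdot\vv x\|<|\vv h|^{-n-\ve}$. The following theorem \cite{KM} settled a conjecture of Sprind\v zuk.

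\bigskip

\noindent\textbf{Theorem B (Kleinbock \& Margulis)} {\it Every non-degenerate submanifold of $\R^n$ is extremal.}

\bigskip

The multiplicative form of Theorem B, also proved in \cite{KM}, gives $\Delta_N(\vv x)\ll N^\ve$ almost everywhere on such a manifold. The convergence theorem of Bernik, Kleinbock \& Margulis \cite{BKM} improves this to a power of $\log N$. Both deductions go through the Erd\H os--Tur\'an--Koksma inequality, which stops at Schmidt's exponent even for Lebesgue measure on $\R^n$. There has since been much progress on multiplicative approximation on manifolds; see \cite{CY,CSTY}. However, we know of no published result that determines the correct power of $\log N$ in the discrepancy. This is the problem solved here.

\begin{theorem}\label{t1}
Let $n\ge2$ and let $\cM$ be a non-degenerate submanifold of $\R^n$. Then for almost every $\vv x\in\cM$
$$
\Delta^\varphi(\vv x)<\infty\quad\text{if}\quad\sum_{k=1}^\infty\frac{k}{\varphi(k)}<\infty\,,
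\qquad\qquad
\Delta^\varphi(\vv x)=\infty\quad\text{if}\quad\sum_{k=1}^\infty\frac{1}{\varphi(k)}=\infty\,.
$$
\end{theorem}

Taking $\varphi(k)=k^{2+\ve}$ and $\varphi(k)=k$ gives the analogue of Sprind\v zuk's conjecture for discrepancy.

\begin{corollary}\label{c1}
Let $\cM$ be as in Theorem \ref{t1}. Then
$$
\limsup_{N\to\infty}\frac{\log\Delta_N(\vv x)}{\log\log N}=n\qquad\text{for almost all }\vv x\in\cM\,.
$$
In particular, this holds at $(x,x^2,\dots,x^n)$ for almost every real $x$.
\end{corollary}

The divergence part needs no curvature. In view of Theorem B, it is contained in the next result, which also covers the extremal affine subspaces studied in \cite{Kl}.

\begin{theorem}\label{t2}
Let $n\ge2$ and let $\cM$ be an extremal submanifold of $\R^n$. If $\sum_k1/\varphi(k)=\infty$, then $\Delta^\varphi(\vv x)=\infty$ for almost every $\vv x\in\cM$.
\end{theorem}

\noindent{\em Remark.} Theorem \ref{t1} falls short of the exact zero--one law, because its convergence sum carries an extra factor $k$. We expect that this factor can be removed, but we do not prove it. It is the cost of using only a first moment estimate in \S\ref{conv}.

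\medskip

We use the notation $e(t):=e^{2\pi it}$, $\T:=\R/\Z$ and $|A|$ for the Lebesgue measure of a set $A$.

\section{Discrepancy and transference inequalities}\label{TI}

For $\vv x\in\R^n$, $\vv h\in\Z^n\smallsetminus\{\vv0\}$ and $H\ge1$, put
$$
\Pi_+(\vv h):=\prod_{i=1}^n\max\{1,|h_i|\}\,,\qquad
P_{\vv x}(\vv h):=\Pi_+(\vv h)\,\|\vv h\cdot\vv x\|\,,\qquad
S_H(\vv x):=\sum_{\substack{0<|\vv h|\le H\\ P_{\vv x}(\vv h)\le1}}\frac1{P_{\vv x}(\vv h)}\,,
$$
with $1/0=\infty$. The two propositions below compare $\Delta_N(\vv x)$ with these homogeneous quantities. They hold for every $\vv x$, and in this section implied constants depend on $n$ only. The first is classical.

\begin{proposition}\label{p1}
Suppose that $P_{\vv x}(\vv h)\le\ve$, where $0<\ve\le1/12$. Then $\Delta_N(\vv x)\gg1/\ve$ for $N=\lfloor\Pi_+(\vv h)/(6\ve)\rfloor$.
\end{proposition}

\begin{proof}
For $q\le N$ we have $\|q\vv h\cdot\vv x\|\le1/6$, and so $\sum_{q\le N}\cos(2\pi q\vv h\cdot\vv x)\ge N/2$. The function $\cos(2\pi\vv h\cdot\vv y)$ has mean zero and Hardy--Krause variation $O(\Pi_+(\vv h))$ on $[0,1]^n$. By the Koksma--Hlawka inequality \cite{DT}, $N\ll\Pi_+(\vv h)\Delta_N(\vv x)$.
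\end{proof}

\begin{proposition}\label{p2}
For all $N\ge2$ we have $\Delta_N(\vv x)\ll(\log N)^n+S_{2N}(\vv x)$.
\end{proposition}

The gain over the Erd\H os--Tur\'an--Koksma inequality is that vectors with $P_{\vv x}(\vv h)>1$ do not appear. Inequalities of this kind are due to Skriganov \cite{Skr}, for lattice points in polyhedra, and to Bykovskii \cite{Byk}, for Korobov lattices. We give a direct proof of the version that we need. It begins with a bound for an inhomogeneous count by a homogeneous one. Let $w(t):=(1+|t|)^{-2}$.

\begin{lemma}\label{l1}
For any $T,H_1,\dots,H_n\ge1$, $s\in\R$ and $\vv y\in\R^n$,
$$
\sum_{q\in\Z}w\Big(\frac{q-s}T\Big)\prod_{i=1}^nw\big(H_i\|qx_i-y_i\|\big)
\ \ll\ \frac{T}{H_1\cdots H_n}\,\#\Big\{\vv h\in\Z^n:|h_i|<H_i,\ \|\vv h\cdot\vv x\|<\frac1T\Big\}\,.
$$
\end{lemma}

\begin{proof}
The function
$$
V(t):=\frac{\sin^2\pi t}{t^2}+\frac{\cos^2\pi t}{(t-1/2)^2}
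$$
satisfies $V\asymp w$. Its Fourier transform $\widehat V$ is bounded and vanishes outside $(-1,1)$. By Poisson summation,
$$
w(H\|t\|)\ll\sum_{p\in\Z}V(H(t+p))=\frac1H\sum_{|h|<H}\widehat V(h/H)\,e(ht)\,.
$$
Likewise $\sum_qV((q-s)/T)e(q\beta)$ is $O(T)$, and it vanishes unless $\|\beta\|<1/T$. Insert these majorants and sum over $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Fix a smooth even function $\omega$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Let $K$ be the Schwartz function with $\widehat K=\omega$. If $\chi$ is the indicator function of $[a,b)+\Z$, let $\chi^{(j)}$ be its convolution with $2^jK(2^j\,\cdot)$, so that $\chi^{(0)}=b-a$. Put $\chi^{[0]}:=\chi^{(0)}$ and $\chi^{[j]}:=\chi^{(j)}-\chi^{(j-1)}$ for $j\ge1$. The decay of $K$ gives
\begin{equation}\label{e1}
|\chi(t)-\chi^{(j)}(t)|+|\chi^{[j]}(t)|\ \ll\ w(2^j\|t-a\|)+w(2^j\|t-b\|)\qquad(j\ge0)\,.
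\end{equation}
The $h$th Fourier coefficient of $\chi^{[j]}$ is $O(1/\max\{1,|h|\})$. It vanishes unless $h\in Z_j$, where $Z_0:=\{0\}$ and $Z_j:=\{h\in\Z:2^{j-2}<|h|<2^j\}$ for $j\ge1$.

Choose $J$ with $N\le2^J<2N$. For $\vv j\in\{0,\dots,J\}^n$ let $T_{\vv j}:=2^{j_1+\dots+j_n}$ and
$$
C(\vv j):=\#\{\vv h\in\Z^n:|h_i|<2^{j_i},\ \|\vv h\cdot\vv x\|<1/T_{\vv j}\}\,.
$$
Let $\chi_1,\dots,\chi_n$ correspond to the sides of a box $B$, and replace each $\chi_i$ by $\chi_i^{(J)}$ in the sum $\sum_{q\le N}\prod_i\chi_i(qx_i)$. By (\ref{e1}) and Lemma \ref{l1} with $T=2^J$, the error is $O(\sum_iC(J\vv e_i))$, where the $\vv e_i$ are the standard basis vectors. Furthermore,
$$
\prod_{i}\chi_i^{(J)}(y_i)=\operatorname{vol}(B)+\sum_{\vv j\ne\vv0}\Phi_{\vv j}(\vv y)\,,\qquad\text{where}\quad\Phi_{\vv j}(\vv y):=\prod_i\chi_i^{[j_i]}(y_i)\,.
$$

Fix $\vv j\ne\vv0$ and write $T=T_{\vv j}$. Split the indicator function of $[\frac12,N+\frac12]$ as $u+v$, where $u$ is its convolution with $T^{-1}K(\cdot/T)$. Then
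$$
|v(q)|\ll w\Big(\frac{q-1/2}T\Big)+w\Big(\frac{q-N-1/2}T\Big)\,,
$$
while $\widehat u(\xi)$ is $O(1/|\xi|)$ and vanishes for $|\xi|\ge1/T$. We treat $v$ by (\ref{e1}) and Lemma \ref{l1}, and $u$ by Poisson summation. This gives
\begin{equation}\label{e2}
\sum_{q=1}^N\Phi_{\vv j}(q\vv x)\ \ll\ C(\vv j)+\sum_{\substack{\vv h\in Z_{j_1}\times\dots\times Z_{j_n}\\ \|\vv h\cdot\vv x\|<1/T}}\frac1{P_{\vv x}(\vv h)}\,.
\end{equation}
Each $\vv h$ in the last sum has $0<|\vv h|<2N$ and $P_{\vv x}(\vv h)<1$, and it occurs for at most $2^n$ values of $\vv j$. These sums therefore total $O(S_{2N}(\vv x))$.

It remains to bound $\sum_{\vv j}C(\vv j)$. The vector $\vv h=\vv0$ contributes $(J+1)^n$. If $\vv h\ne\vv0$ is counted by $C(\vv j)$, then the ratios $2^{j_i}/\max\{1,|h_i|\}$ are at least $1$ and their product is less than $1/P_{\vv x}(\vv h)$. Hence $P_{\vv x}(\vv h)<1$, and $\vv h$ is counted at most $(1+\log_2(1/P_{\vv x}(\vv h)))^n\ll1/P_{\vv x}(\vv h)$ times.
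\end{proof}

\section{Proof of the convergence part of Theorem \ref{t1}}\label{conv}

By Theorem A we may assume that $\dim\cM<n$. We use the following two estimates, which are Theorems 1.3 and 1.4 of \cite{BKM}. The separation into large and small gradients below is also taken from that paper.

\bigskip

\noindent\textbf{Theorem C (Bernik, Kleinbock \& Margulis)} {\it Let $d<n$ and let $\vv f$ be non-degenerate at $\vv u_0\in\R^d$. There are a ball $U$ centred at $\vv u_0$ and constants $c_0,c_1,\alpha>0$ with the following properties, in which implied constants depend only on $\vv f$ and $U$.

$(a)$ For $\delta>0$ and $\vv h\in\Z^n$ with $|\vv h|\ge c_0$,
$$
\big|\{\vv u\in U:\|\vv h\cdot\vv f(\vv u)\|<\delta,\ |\nabla(\vv h\cdot\vv f)(\vv u)|\ge c_1|\vv h|^{1/2}\}\big|\ll\delta\,.
$$

$(b)$ Let $0<\delta\le1$, $K>0$ and $T_1,\dots,T_n\ge1$, and suppose that $\eta:=\delta KT_1\cdots T_n/\max_iT_i\le1$. Then the set of $\vv u\in U$ for which the system
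$$
\|\vv h\cdot\vv f(\vv u)\|<\delta\,,\qquad|\nabla(\vv h\cdot\vv f)(\vv u)|<K\,,\qquad|h_i|<T_i\quad(1\le i\le n)
$$
has a solution $\vv h\in\Z^n\smallsetminus\{\vv0\}$ has measure $O(\max\{\delta,\eta^{1/(n+1)}\}^\alpha)$.}

\bigskip

Countably many patches $\vv f(U)$ cover almost all of $\cM$, so we work on one of them. Call $\vv h$ \emph{flat} at $\vv u$ if $|\nabla(\vv h\cdot\vv f)(\vv u)|<c_1|\vv h|^{1/2}$, and \emph{steep} otherwise. Letting $\delta\to0$ in $(b)$ shows that, for almost every $\vv u$, none of the numbers $P_{\vv f(\vv u)}(\vv h)$ vanishes.

\medskip

\noindent\textbf{The flat case: } Let $\vv t\in\Z_{\ge0}^n$ with $|\vv t|$ large. Suppose that $\vv h$ is flat at $\vv u$, that $P_{\vv f(\vv u)}(\vv h)\le1$ and that $2^{t_i}\le\max\{1,|h_i|\}<2^{t_i+1}$ for all $i$. Then $\vv u$ lies in the set described in $(b)$ with
$$
\delta=2^{1-t_1-\dots-t_n}\,,\qquad K=c_12^{(|\vv t|+1)/2}\,,\qquad T_i=2^{t_i+1}\,.
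$$
Here $\eta\ll2^{-|\vv t|/2}$, so this set has measure $O(2^{-\alpha|\vv t|/(2n+2)})$. These bounds are summable over $\vv t$. By the Borel--Cantelli lemma, for almost every $\vv u$
\begin{equation}\label{e3}
S_H(\vv f(\vv u))=S_H^*(\vv u)+O_{\vv u}(1)\qquad\text{uniformly in }H\,,
\end{equation}
where $S^*_H$ is the part of the sum coming from steep vectors with $|\vv h|\ge c_0$.

\medskip

\noindent\textbf{The steep case: } Let $H,\Lambda\ge2$, and replace each term of $S^*_H$ by its minimum with $\Lambda$. This does not alter the set where the sum is at least $\Lambda$. By $(a)$, the integral over $U$ of the term belonging to $\vv h$ is then
$$
\ll\frac1{\Pi_+(\vv h)}\int_0^\Lambda\min\{1,1/s\}\,ds\ \ll\ \frac{\log\Lambda}{\Pi_+(\vv h)}\,.
$$
Since $\sum_{|\vv h|\le H}1/\Pi_+(\vv h)\ll(\log H)^n$, Markov's inequality yields
\begin{equation}\label{e4}
|\{\vv u\in U:S_H^*(\vv u)\ge\Lambda\}|\ \ll\ \frac{(\log H)^n\log\Lambda}{\Lambda}\,.
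\end{equation}

Now suppose that $\sum k/\varphi(k)<\infty$. Replacing $\varphi(t)$ by $\min\{\varphi(t),t^3\}$ preserves this, so we may assume that $\varphi(k)\le k^3$. Take $H_k=2\exp(e^{k+1})$ and $\Lambda_k=e^{nk}\varphi(k)$. The right hand side of (\ref{e4}) is then $O(k/\varphi(k))$. Hence almost every $\vv u$ satisfies $S^*_{H_k}(\vv u)<\Lambda_k$ for all large $k$. If $k=\lfloor\log\log N\rfloor$, then $2N\le H_k$ and $\Lambda_k\le(\log N)^n\varphi(\log\log N)$. Proposition \ref{p2} and (\ref{e3}) now give $\Delta^\varphi(\vv f(\vv u))<\infty$. \qed

\section{Proof of Theorem \ref{t2}}\label{div}

By Proposition \ref{p1}, we have to produce small values of $P_{\vv x}(\vv h)$. We do so by acting on a short arc with elements of $\SL_2(\Z)$, which reduces matters to equidistribution on a torus. Equidistribution of this type was studied by Elkies \& McMullen \cite{EM} and made effective by Str\"ombergsson \cite{Str}. Its use for multiplicative approximation is due to Chow \& Yang \cite{CY}, who treated lines in the plane. We need a version in all dimensions, and we prove it by an elementary argument.

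\subsection{Reduction to curves}

Near any point of $\cM$ we may permute the coordinates and choose a parameterisation whose first component is $u_1$. Fixing the remaining parameters slices the patch into curves. By Fubini's theorem, as in \cite[\S3.1]{BV}, almost all of these curves are extremal, and it suffices to prove the theorem for each of them. So let
$$
\vv f(x)=(x,\vv g(x))\qquad(x\in I_0)\,,
$$
where $I_0$ is a closed dyadic interval and $\vv g:I_0\to\R^{n-1}$ is $C^2$. By extremality, almost every $x\in I_0$ belongs to
$$
\cD_c:=\{x\in I_0:\|\vv h\cdot\vv f(x)\|\ge c|\vv h|^{-n-1}\text{ for all }\vv h\in\Z^n\smallsetminus\{\vv0\}\}
$$
for some rational $c>0$. Fix $c$. Until stated otherwise, implied constants may depend on $\vv f$ and $c$. Define
$$
A(Q,\ve):=\{x\in I_0:P_{\vv f(x)}(\vv h)\le\ve\text{ for some }\vv h\in\Z^n\text{ with }0<|\vv h|\le Q^2\}\,.
$$
The main step is the following local estimate.

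\begin{proposition}\label{p3}
Let $Q$ be sufficiently large and let $(\log Q)^{-n-1}\le\ve\le(\log Q)^{-n}$. If $I\subset I_0$ is an interval of length $Q^{-2/3}$ that meets $\cD_c$, then
$$
|A(Q,\ve)\cap I|\ \gg\ \ve(\log Q)^n\,|I|\,.
$$
\end{proposition}

\subsection{Auxiliary lemmas}

Fix $Q$ and $I$ as in Proposition \ref{p3}, and a point $x_0\in I\cap\cD_c$. Put
$$
\rho:=Q^{-2/3}\,,\qquad R:=Q\rho=Q^{1/3}\,,\qquad W:=R^{1/(2n+5)}\,.
$$
Let $\Theta$ be the $(n-1)\times2$ matrix with columns $\theta_1:=\vv g'(x_0)$ and $\theta_0:=\vv g(x_0)-x_0\vv g'(x_0)$, in this order. Then
\begin{equation}\label{e5}
\vv g(x)=\Theta\binom x1+O(\rho^2)\qquad(x\in I)\,.
\end{equation}
Let $\vv u\in\Z^{n-1}$ be non-zero, let $a$ be the integer nearest to $\vv u\cdot\theta_1$, and apply the definition of $\cD_c$ at $x_0$ to $\vv h=(-a,\vv u)$. As $\vv h\cdot\vv f(x_0)=\vv u\cdot\theta_0+x_0(\vv u\cdot\theta_1-a)$ and $|\vv h|\ll|\vv u|$, we find that
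\begin{equation}\label{e6}
\max\{\|\vv u\cdot\theta_0\|,\|\vv u\cdot\theta_1\|\}\gg|\vv u|^{-n-1}\,.
\end{equation}

To a reduced fraction $p/q$ with $q\ge2$ attach the unique matrix
$$
\gamma=\begin{pmatrix}p'&p\\q'&q\end{pmatrix}\in\SL_2(\Z)\qquad\text{with}\quad0<q'<q\,.
$$
The map $\gamma(y):=(p'y+p)/(q'y+q)$ sends $[0,1]$ onto an interval of length less than $q^{-2}$ whose left endpoint is $p/q$. We use two families of such matrices.
\begin{itemize}
\item $\cG_1$ comes from the fractions in the left half of $I$ with $Q<q\le2Q$.
\item $\cG_2$ comes from the fractions in $[0,\frac12]$ with $W<q\le2W$.
\end{itemize}
By M\"obius inversion, an interval of length $\ell\le1$ contains $9\pi^{-2}\ell Y^2+O(Y\log Y)$ reduced fractions with $Y<q\le2Y$. Hence
$$
\#\cG_1\asymp QR\qquad\text{and}\qquad\#\cG_2\asymp W^2\,.
$$
The entries of the matrices in $\cG_2$ lie in $[0,2W]$.

\begin{lemma}\label{l2}
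A non-zero matrix $F$ has $O(W^{3/2})$ representations as a difference of two elements of $\SL_2(\Z)$ with entries in $[-2W,2W]$.
\end{lemma}

\begin{proof}
We may assume that $F=\left(\begin{smallmatrix}f_1&f_2\\f_3&f_4\end{smallmatrix}\right)$ has integer entries of size $O(W)$. Multiplying on either side by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if necessary, we may also assume that $f_1\ne0$. Suppose that $\gamma=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$ and $\gamma+F$ both have determinant $1$. Then
$$
f_1a_4=f_3a_2+f_2a_3-f_4a_1-\det F\,,
$$
so $a_4$ is determined by the other entries. Eliminating $a_4$ from $\det\gamma=1$ gives
$$
(f_1a_2-f_2a_1)(f_1a_3-f_3a_1)=-a_1(a_1+f_1)\det F-f_1^2\,.
$$
The right hand side vanishes for at most two values of $a_1$, and each of these allows $O(W)$ pairs $(a_2,a_3)$. By the divisor bound, every other value of $a_1$ allows $O(W^{1/2})$ pairs.
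\end{proof}

The next lemma says that the points $\Theta\gamma_1\gamma_2$ are well distributed modulo one. The use of products of matrices to create a bilinear sum follows Bourgain \& Kontorovich \cite{BK}, and the passage to differences of matrices follows Bourgain, Furman, Lindenstrauss \& Mozes \cite{BFLM}. We write $\langle M,Y\rangle:=\operatorname{tr}(M^{\mathsf T}Y)$, and $\mathbb E$ denotes the average over $\gamma_1\in\cG_1$ and $\gamma_2\in\cG_2$.

\begin{lemma}\label{l3}
If $M$ is an integer $(n-1)\times2$ matrix with $0<|M|\le W^{1/8}$, then
$$
\Sigma:=\mathbb E\,e(\langle M,\Theta\gamma_1\gamma_2\rangle)\ll W^{-1/8}\,.
$$
\end{lemma}

\begin{proof}
Denote the columns of $\Theta\gamma_1$ by $\xi'$ and $\xi$. Thus $\xi=p\theta_1+q\theta_0$ if $\gamma_1$ is attached to $p/q$. Let $\nu(\vv v,\vv u)$ be the probability that $M(\gamma_2-\tilde\gamma_2)^{\mathsf T}$ has columns $\vv v$ and $\vv u$, where $\gamma_2,\tilde\gamma_2$ are independent and uniform in $\cG_2$. Let $V$ be the number of vectors $\vv v$ that occur. Since $\langle M,\Theta\gamma_1\gamma_2\rangle=\langle M\gamma_2^{\mathsf T},\Theta\gamma_1\rangle$, the Cauchy--Schwarz inequality gives
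$$
|\Sigma|^2\ \le\ \mathbb E\sum_{\vv v,\vv u}\nu(\vv v,\vv u)\,e(\vv v\cdot\xi'+\vv u\cdot\xi)\ \le\ \mathbb E\sum_{\vv v}\Big|\sum_{\vv u}\nu(\vv v,\vv u)\,e(\vv u\cdot\xi)\Big|\,.
$$
A second application gives
\begin{equation}\label{e7}
|\Sigma|^4\ \le\ V\ \mathbb E\sum_{\vv v}\Big|\sum_{\vv u}\nu(\vv v,\vv u)\,e\big(\vv u\cdot(p\theta_1+q\theta_0)\big)\Big|^2\,.
\end{equation}
The pairs $(p,q)$ that occur satisfy $Q<q\le2Q$ and $|p-qx_0|\le2R$. They are therefore covered by $O(Q/R)$ squares, each consisting of $\lceil R\rceil\times\lceil R\rceil$ integer points. As the summands in (\ref{e7}) are non-negative, we may extend the sum to all points of these squares.

Now expand the squared modulus. For an integer vector with $0<|\vv u|\ll W^2$, it follows from (\ref{e6}) that the mean of $e(\vv u\cdot(p\theta_1+q\theta_0))$ over one square is $O(|\vv u|^{n+1}/R)=O(W^{-3})$. Hence
\begin{equation}\label{e8}
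|\Sigma|^4\ \ll\ V\big(\|\nu\|_2^2+W^{-3}\big)\,,\qquad\text{where}\quad\|\nu\|_2^2:=\sum_{\vv v,\vv u}\nu(\vv v,\vv u)^2\,.
\end{equation}
Each $\vv v$ is the image under $M$ of a vector in $\Z^2$ of size $O(W)$, so $V\ll W^2$. It remains to show that $V\|\nu\|_2^2\ll W^{-1/2}$.

Suppose first that $M$ has rank two. Then $F\mapsto MF^{\mathsf T}$ is injective, and Lemma \ref{l2} gives
$$
\|\nu\|_2^2\ll W^{-8}\big(W^4+W^{3/2}W^4\big)\ll W^{-5/2}\,,
$$
as required.

Suppose next that $M$ has rank one. Then $M=\vv m\,\vv l^{\mathsf T}$ with $\vv m$ integral, $\vv l\in\Z^2$ primitive and $|\vv l|\le|M|$. Hence $V\ll|M|W$. Convolution with a probability measure does not increase the $\ell^2$ norm, so $\|\nu\|_2^2$ is at most the probability that $\gamma_2\vv l=\tilde\gamma_2\vv l$. Two matrices of $\SL_2(\Z)$ that send $\vv l$ to the same vector $\vv z$ differ by an integer multiple of the matrix $\vv z\,(-l_2,l_1)$. So $\cG_2$ contains $O(1+W/|\vv z|)$ of them, and
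$$
\|\nu\|_2^2\ \ll\ W^{-4}\sum_{0<|\vv z|\ll|M|W}\Big(1+\frac W{|\vv z|}\Big)^2\ \ll\ |M|^2W^{-2}\log W\,.
$$
Thus $V\|\nu\|_2^2\ll|M|^3W^{-1}\log W\ll W^{-1/2}$.
\end{proof}

The last lemma is the familiar second moment estimate for linear forms in independent variables; compare \cite{Spr}.

\begin{lemma}\label{l4}
Let $X\ge10$ and $0<\delta\le(\log X)^{-n}$. Let $E(X,\delta)$ be the set of $\vv y\in\T^n$ such that $P_{\vv y}(\vv m)\le\delta$ for some $\vv m\in\N^n$ with $m_1=|\vv m|\le X$. Then $|E(X,\delta)|\gg\delta(\log X)^n$.
\end{lemma}

\begin{proof}
Let $\lambda:=\sum_{j\le X}1/j$. The sum of $1/\Pi_+(\vv m)$ over all $\vv m\in\N^n$ with $|\vv m|\le X$ is $\lambda^n$. The imprimitive vectors contribute at most $\lambda^n\sum_{p\text{ prime}}p^{-2}<\lambda^n/2$. By symmetry, the primitive vectors with $m_1=|\vv m|$ contribute at least $\lambda^n/(2n)$. Any two of these are linearly independent, so the corresponding events $P_{\vv y}(\vv m)\le\delta$ are pairwise independent. Their measures $2\delta/\Pi_+(\vv m)$ add up to some $s\asymp\delta(\log X)^n$. By the Cauchy--Schwarz inequality their union has measure at least $s^2/(s+s^2)$.
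\end{proof}

\subsection{Renormalising the arc}

We now prove Proposition \ref{p3}. For $\gamma=\gamma_1\gamma_2$ with $\gamma_i\in\cG_i$, write
$$
\Theta\gamma=Z_\gamma+\Xi_\gamma\,,
$$
where $Z_\gamma$ has integer entries and $\Xi_\gamma$ has entries in $[0,1)$. Put
$$
\sigma:=1/\lfloor W^{1/(20n)}\rfloor\qquad\text{and}\qquad X:=W^{1/(40n(n+1))}\,.
$$
Then $\log X\asymp\log Q$, and
\begin{equation}\label{e9}
QW\rho^2=W^{-2n-4}\le\sigma\,,\qquad X^{n+1}\sigma\ll W^{-1/(40n)}=o(\ve)\,.
\end{equation}

\noindent\textbf{The intervals: } The intervals $\gamma_1([0,1])$ lie in $I$ and have length less than $Q^{-2}$. Their left endpoints are at least $(2Q)^{-2}$ apart, so no point lies in more than five of them. The same is true of the intervals $\gamma_2([0,1])\subset[0,1]$. Hence no point of $I$ lies in $\gamma([0,1])$ for more than $25$ pairs $(\gamma_1,\gamma_2)$.

Let $(s',s)$ be the bottom row of $\gamma$, and put $D(y):=s'y+s$. For $y\in[0,1]$, the number $D(y)$ is the product of the denominator of $\gamma_2$ at $y$ and that of $\gamma_1$ at $\gamma_2(y)$. Therefore $D(y)\asymp QW$ and $s,s'\ll QW$. Since $\gamma'(y)=D(y)^{-2}$, every measurable set $A$ satisfies
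\begin{equation}\label{e10}
|A\cap I|\ \gg\ \frac{\#\cG_1\,\#\cG_2}{(QW)^2}\ \mathbb E\,|\{y\in[0,1]:\gamma(y)\in A\}|\ \gg\ |I|\ \mathbb E\,|\{y\in[0,1]:\gamma(y)\in A\}|\,.
\end{equation}

\noindent\textbf{The approximations: } Let $y\in[0,1]$, $x=\gamma(y)$ and $\vv z=\Xi_\gamma\binom y1$. Let $\vv m=(m_1,\vv m')\in\N^n$ with $m_1=|\vv m|\le X$. We claim that there is $\vv h\in\Z^n$ with $0<|\vv h|\le Q^2$ and
\begin{equation}\label{e11}
P_{\vv f(x)}(\vv h)\ \ll\ P_{(y,\vv z)}(\vv m)+X^{n+1}\sigma\,.
\end{equation}
Choose $m_0\in\Z$ with $|m_0+m_1y+\vv m'\cdot\vv z|=\|\vv m\cdot(y,\vv z)\|$, and note that $m_0\ll m_1$. Regarding $\vv m'$ as a row, define integers $h_1,h_0$ by $(h_1,h_0)\gamma=(m_1,m_0)-\vv m'Z_\gamma$, and put $\vv h:=(h_1,\vv m')\ne\vv0$. Then
\begin{equation}\label{e12}
\big((h_1,h_0)+\vv m'\Theta\big)\gamma=(m_1,m_0)+\vv m'\Xi_\gamma\,.
\end{equation}
The first column of $\gamma^{-1}$ has entries $s$ and $-s'$, so (\ref{e12}) gives $h_1\ll QWm_1$. Hence $|\vv h|\le Q^2$ and $\Pi_+(\vv h)\ll QW\,\Pi_+(\vv m)$. Next apply both sides of (\ref{e12}) to $\binom y1$. Using $\gamma\binom y1=D(y)\binom x1$ and (\ref{e5}), we obtain
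$$
h_0+\vv h\cdot\vv f(x)=\frac{m_0+m_1y+\vv m'\cdot\vv z}{D(y)}+O(X\rho^2)\,.
$$
Multiplying by $\Pi_+(\vv h)$ and using (\ref{e9}) proves (\ref{e11}).

\medskip

\noindent\textbf{The measure: } Regard the matrices $\Xi_\gamma$ as points of $[0,1)^{2n-2}$. Apply the Erd\H os--Tur\'an--Koksma inequality \cite{DT} with frequencies up to $W^{1/8}$. By Lemma \ref{l3}, the proportion of pairs $(\gamma_1,\gamma_2)$ for which $\Xi_\gamma$ lies in a given box differs from the volume of the box by $O(W^{-1/8}(\log W)^{2n-2})$. Partition $[0,1)^{2n-2}$ into cubes of side $\sigma$. Each has volume at least $W^{-1/10}$. So for large $Q$, the proportion falling in each cube is at least half its volume.

Let $\kappa\in(0,1)$ be a small constant and let $E:=E(X,\kappa\ve)$. For $y\in[0,1]$ put
$$
\Omega_y:=\Big\{\Xi\in[0,1)^{2n-2}:\Big(y,\ \Xi\tbinom y1\Big)\in E\Big\}\,,
$$
and let $\Omega_y^+$ be the union of the cubes that meet $\Omega_y$. Integrating first over the second column of $\Xi$ shows that $\int_0^1|\Omega_y|\,dy=|E|$.

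If $\Xi_\gamma\in\Omega_y^+$, then there is an $\vv m$ as above with $P_{(y,\vv z)}(\vv m)\le\kappa\ve+O(X^{n+1}\sigma)$. By (\ref{e9}) and (\ref{e11}), it follows that $\gamma(y)\in A(Q,\ve)$, provided that $\kappa$ is small enough and $Q$ is large. For each $y$ this happens for a proportion at least $|\Omega_y|/2$ of the pairs $(\gamma_1,\gamma_2)$. Therefore (\ref{e10}) and Lemma \ref{l4} give
$$
|A(Q,\ve)\cap I|\ \gg\ |I|\,|E|\ \gg\ \ve(\log Q)^n|I|\,,
$$
and Proposition \ref{p3} is proved. \qed

\subsection{Completing the proof}

Let $b:=3n+4$ and $Q_k:=8^{b^k}$, and fix $K\in\N$. Put
$$
\mathcal K:=\{k\in\N:\varphi(bk)\le k^2\}\qquad\text{and}\qquad\ve_k:=\frac1{K(\log Q_k)^n\varphi(bk)}\,.
$$
Since $\varphi$ is monotonic, $\sum_k1/\varphi(bk)$ diverges, and hence so does its restriction to $\mathcal K$. For large $k\in\mathcal K$, the pair $(Q_k,\ve_k)$ satisfies the hypothesis of Proposition \ref{p3}.

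For large $k$, let $\cP_k$ be the partition of $I_0$ into dyadic intervals of length $Q_k^{-2/3}$. If $k\in\mathcal K$, let $A_k$ be the union of the intervals of $\cP_{k+1}$ that meet $A(Q_k,\ve_k)$. Otherwise let $A_k$ be empty. When $|\vv h|\le Q_k^2$, the function $P_{\vv f(x)}(\vv h)$ varies on an interval of $\cP_{k+1}$ by
$$
O\big(Q_k^{2n+2}Q_{k+1}^{-2/3}\big)=O\big(Q_k^{-2/3}\big)\,.
$$
Hence $A_k\subset A(Q_k,2\ve_k)$ for large $k$.

The partitions $\cP_k$ are nested and $A_k$ is $\cP_{k+1}$-measurable. By Proposition \ref{p3}, the conditional probability of $A_k$ given $\cP_k$ is $\gg1/(K\varphi(bk))$ at every point of $\cD_c$, for all large $k\in\mathcal K$. L\'evy's extension of the Borel--Cantelli lemma \cite[\S12.15]{Wil} states that almost every point at which these conditional probabilities have infinite sum lies in infinitely many $A_k$. Thus almost every $x\in\cD_c$ lies in $A(Q_k,2\ve_k)$ for infinitely many $k\in\mathcal K$.

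For such $x$ and each such large $k$, Proposition \ref{p1} supplies an $N\le Q_k^{2n+1}$ with $\Delta_N(\vv f(x))\gg1/\ve_k$. These values of $N$ tend to infinity because $\Delta_N\le N$. They also satisfy $\log\log N\le bk$. Consequently
$$
\Delta_N(\vv f(x))\ \gg\ K(\log Q_k)^n\varphi(bk)\ \gg\ K(\log N)^n\varphi(\log\log N)\,,
$$
where the implied constants now depend on $n$ alone. As $K\in\N$ and the rational number $c>0$ were arbitrary, $\Delta^\varphi(\vv f(x))=\infty$ for almost every $x\in I_0$. This proves Theorem \ref{t2}, and with it Theorem \ref{t1}. \qed

\end{document}
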